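\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bt}{\boldsymbol{\theta}}
\DeclareMathOperator{\cas}{cas}

\title{Learning Hidden Nodes via Electrodynamics: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Panigrahy, Sachdeva and Zhang proved that, for a suitable activation and
Gaussian inputs, gradient descent with negative curvature steps finds a hidden
weight of a depth two network to accuracy $\epsilon$ in $(d/\epsilon)^{O(d)}$
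iterations. We give a short, self-contained proof. The activation is a
normalized sinusoid, and the landscape analysis is a single inequality,
obtained by translating all the learner's weights together. The proof works in
every dimension and starts the descent at zero. We also give a short proof of
their theorem on learning the whole network node by node.
\end{abstract}

\section{Introduction}

Neural networks are trained by local search on a non-convex loss, and it is
rarely possible to prove that the search finds the right weights. A basic test
case is a depth two network that tries to learn another network of the same
shape. Does descent reach the hidden weights of the target?

Panigrahy, Sachdeva and Zhang~\cite{PSZ} approached this question through
electrodynamics. The target's hidden weights are fixed protons, the learner's
are moving electrons, and the activation determines the potential between
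them. They built an activation for which a version of Earnshaw's theorem holds,
so that descent cannot stop until some electron is near a proton. Their
activation is non-explicit, its construction takes several pages, and it
requires $d\equiv 3 \bmod 4$. In this paper we show that an elementary formula
does the same job, and that most of the remaining analysis can be removed.

\subsection{Results and Contributions.}

Throughout, inputs are standard Gaussian in $\R^d$, there are $k=\poly(d)$
hidden nodes, and $\epsilon\in(0,1)$. In~\cite{PSZ} the target has hidden
weights $w_j\sim\mathcal N(0,O(d\log d)I)$ and output weights uniform on
$[-1,1]$. Their main theorem~\cite[Theorem 4.1]{PSZ} is the following.

\begin{theorem}[informal version of Theorem~\ref{thm:main}]
There is an activation for which, with high probability, second-order gradient
descent on the $\ell_2$-regularized squared loss stops within
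$(d/\epsilon)^{O(d)}$ iterations, with some learned weight within $\epsilon$
of some target weight.
\end{theorem}

We prove it for the same algorithm, objective and iteration bound. Our version
is somewhat stronger: there is no congruence condition on $d$, the hidden
weights may be arbitrary as long as one has polynomially bounded norm, and the
initial point is zero regardless of the target. Table~\ref{tab} compares the
two proofs. We then reprove their second convergence
theorem~\cite[Theorem 4.6]{PSZ}.

\begin{theorem}[informal version of Theorem~\ref{thm:node}]
There is an activation for which, with high probability, training one node at a
time reaches a $(d/\epsilon)^{-\Omega(d)}$ neighborhood of a global minimum
within $(d/\epsilon)^{O(d)}$ iterations.
\end{theorem}

Each statement allows its own choice of activation, and for the second we use
the sinusoid without the normalization. We do not reprove the intermediate
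lemmas of~\cite{PSZ}, or their partial results for sign and polynomial
activations, and we use none of them.

\begin{table}[h]
\centering\small
\begin{tabular}{|p{.15\linewidth}|p{.43\linewidth}|p{.32\linewidth}|}
\hline
Step & In \cite{PSZ} & Here\\ \hline
Activation & Two nested mixtures of ball overlaps, a radial ODE, sign
conditions on $d+1$ derivatives, Fourier inversion & The formula
\eqref{eq:act}\\ \hline
Landscape & Grow clusters of electrons, use stationarity in the charges, bound
the charges, convert to a bound on the loss & One translation
(Lemma~\ref{lem:earnshaw})\\ \hline
Initial point & Fit one charge to the target & Zero\\ \hline
\end{tabular}
\caption{The two proofs of the main theorem.}
\label{tab}
\end{table}

\subsection{Intuition and Techniques.}

Suppose that the potential satisfies $\Delta\Phi=\lambda\Phi$ away from the
origin, and that no electron is near a proton. Translate all the electrons by
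the same vector. Only the electron--proton energy changes, so the Laplacian of
the loss under this motion is $\lambda$ times that energy. The electrons' own
energy is nonnegative, so whenever the learner does better than the zero
network, the electron--proton energy is negative. The Hessian then has a
negative eigenvalue, and descent continues.

To obtain such a potential, take the neuron
$\cos(\omega x^T\theta)+\sin(\omega x^T\theta)$. Its potential is
$\E\cos(\omega X^Tu)$, a Gaussian bump in $u$ of width $1/\omega$. On each
cosine, the operator $1-\Delta/\lambda$ acts as multiplication by
$1+\omega^2\|X\|^2/\lambda$. So if we divide the neuron by the square root of
this factor, then $\Phi-\Delta\Phi/\lambda$ is the bump. The bump does not
vanish away from the origin, but it is far too small there to matter.

\subsection{Related Work.}

The closest work is~\cite{PSZ}, and we know of no other proof of its two
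convergence theorems. The model, the algorithms, the use of $\lambda$-harmonic
potentials, and the idea of getting initial progress at $\theta=0$ from the
random output weights all come from there. So does the idea of moving several
electrons together: their Theorem~3.6 moves a cluster, and their Theorem~F.2
moves all electrons, for fixed unit charges and subharmonic potentials. What we
add is the explicit activation, and the observation that moving all electrons
handles arbitrary signed charges with no stationarity condition.

Realizing a kernel by sinusoids is the random features idea of Rahimi and
Recht~\cite{RR}, and $\cos+\sin$ is Hartley's kernel~\cite{Har}. Our potential
is a Yukawa, or Bessel, potential smoothed by a Gaussian, as in Ewald
summation~\cite{Ewa}. Writing it as a mixture of Gaussians is
classical~\cite[Ch.~V]{Ste}. Our descent lemma is the usual Taylor estimate for
second-order stationary points; compare~\cite{NP} and~\cite[App.~D]{PSZ}.
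Node-wise descent is a form of matching pursuit~\cite{MZ}, where refining a
coarse grid point by gradient steps is a known device~\cite{JV}.

Coulomb kernels have also been used against bad local minima in generative
modeling~\cite{Unt,STS} and for Wasserstein gradient flows~\cite{BV}. For
weighted particles in one dimension, Logarajah, Knoblauch and
Sharrock~\cite{LKS} exclude spurious minima by counting zeros. Shamir~\cite{Sha}
showed that periodic targets are hard for gradient methods. This is consistent
with our bounds, which, like those of~\cite{PSZ}, are exponential in $d$ and
concern the population loss.

\section{Networks, Potentials, and Charges}

\subsection{Preliminaries.}

Let $X\sim\mathcal N(0,I_d)$. As in~\cite{PSZ}, an activation is a function
$\sigma:\R^d\times\R^d\to\R$, and we consider those whose {\bf potential} is
translation invariant and normalized:
\[
\E[\sigma(X,\theta)\sigma(X,w)]=\Phi(\theta-w),\qquad \Phi(0)=1 .
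\]
Then $\Phi$ is even, and $|\Phi|\le1$ by Cauchy--Schwarz. The target is
$f(x)=\sum_{j=1}^k b_j\sigma(x,w_j)$ with $|b_j|\le1$. With the learner's
output weights negated, the loss and the regularized loss are
\[
L(\ba,\bt)=\E\Big(f(X)+\sum_{i=1}^k a_i\sigma(X,\theta_i)\Big)^2,
\qquad G(\ba,\bt)=L(\ba,\bt)+\|\ba\|^2 .
\]
We write $\cas t=\cos t+\sin t$, so that
\begin{equation}\label{eq:cas}
\cas s\,\cas t=\cos(s-t)+\sin(s+t).
\end{equation}
Derivatives are measured in operator norm. The constants in $N^{O(1)}$ and
$N^{O(d)}$ are absolute.

\subsection{Electrons and Protons}

Think of $\theta_i$ as an electron of charge $a_i$, and of $w_j$ as a proton of
charge $b_j$. Expanding the square gives
\begin{equation}\label{eq:split}
G=G_0+Q+2\sum_{i,j}a_ib_j\Phi(\theta_i-w_j),
\qquad Q=\|\ba\|^2+\sum_{i,j}a_ia_j\Phi(\theta_i-\theta_j).
\end{equation}
Here $G_0=\E f(X)^2\le k^2$ is the loss of the zero network. We have $Q\ge0$,
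because its double sum equals $\E(\sum_ia_i\sigma(X,\theta_i))^2$.

\section{An Earnshaw Inequality}

The next lemma is our entire analysis of the landscape. It holds at every
point, critical or not. The function $g$ measures how far $\Phi$ is from being
$\lambda$-harmonic.

\begin{lemma}\label{lem:earnshaw}
Let $\Phi$ be a smooth potential with $\Delta\Phi=\lambda(\Phi-g)$, where
$\lambda>0$. Then at every $(\ba,\bt)$,
\[
\lmin(\nabla^2G)\le\frac{\lambda}{kd}
\Big(G-G_0-2\sum_{i,j}a_ib_j\,g(\theta_i-w_j)\Big).
\]
\end{lemma}

\begin{proof}
Let $H(v)=G(\ba,\theta_1+v,\dots,\theta_k+v)$. Each of the $d$ terms of
$\Delta H(0)$ is a second derivative of $G$ along a vector of squared length
$k$. Also, $G_0$ and $Q$ do not depend on $v$. Hence, by \eqref{eq:split},
\[
kd\,\lmin(\nabla^2G)\le\Delta H(0)=2\sum_{i,j}a_ib_j\Delta\Phi(\theta_i-w_j)
=\lambda\Big(G-G_0-Q-2\sum_{i,j}a_ib_j\,g(\theta_i-w_j)\Big).
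\]
Now use $Q\ge0$.
\end{proof}

\section{An Explicit Activation with Convergence Guarantees}

For a large parameter $N$, define
\begin{equation}\label{eq:act}
\sigma(x,\theta)=c\,\frac{\cas(N^2x^T\theta)}{\sqrt{1+N^6\|x\|^2}},
\qquad\text{where}\quad c^{-2}=\E\,\frac1{1+N^6\|X\|^2}.
\end{equation}
The optimization method is SecondGD from~\cite{PSZ}, restated as
Algorithm~\ref{alg:gd}. There the sign of the curvature step is determined by
the sign of $\nabla J(z)^Tv$, which we read as $\pm1$ in case of a tie. Our
analysis holds for any choice of signs.

\begin{algorithm}[h]
\caption{SecondGD$(J,z,T,\alpha,\eta,\gamma)$}
\label{alg:gd}
\begin{algorithmic}
\For{$t=1,\dots,T$}
\If{$\|\nabla J(z)\|\ge\eta$} $z'\gets z-\alpha\nabla J(z)$
\Else\ $z'\gets z\pm\alpha\lmin(\nabla^2J(z))\,v$, where $v$ is a unit
eigenvector for $\lmin(\nabla^2J(z))$
\EndIf
\If{$J(z')\ge J(z)-\min(\alpha\eta^2/2,\alpha^2\gamma^3/2)$} \Return $z$
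\EndIf
\State $z\gets z'$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
There is an absolute constant $N_0$ for which the following holds. Let
$d,k\ge1$, $\epsilon\in(0,1)$ and $N\ge\max(N_0,d,k,1/\epsilon)$, and let
$\sigma$ be as in \eqref{eq:act}. Fix any $w_1,\dots,w_k\in\R^d$ with
$\|w_1\|\le N$, and draw $b_1,\dots,b_k$ independently and uniformly from
$[-1,1]$. Run SecondGD on $G$ from $(\ba,\bt)=(0,0)$, with suitable parameters
depending only on $N$ and $d$. It stops within $N^{O(d)}$ iterations, and with
probability at least $1-N^{-d}$ its output satisfies
$\|\theta_i-w_j\|<\epsilon$ for some $i,j$.
\end{theorem}

To recover~\cite[Theorem 4.1]{PSZ}, let $d\ge2$, $k=\poly(d)$ and
$w_j\sim\mathcal N(0,s^2I)$ with $s^2=O(d\log d)$. Take $N=(d/\epsilon)^C$ for
any sufficiently large constant $C$. By Markov's inequality,
$\Pr(\|w_1\|>N)\le s^2d/N^2\le1/N$. So the descent succeeds within
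$(d/\epsilon)^{O(d)}$ iterations with probability at least $1-2/N$.

The proof needs two short computations, given in Appendices~\ref{app:act}
and~\ref{app:descent}. The first describes the potential.

\begin{lemma}\label{lem:act}
Let $N\ge\max(d,25)$. The activation \eqref{eq:act} has a smooth, normalized,
translation invariant potential $\Phi$, and:
\begin{enumerate}
\item[(i)] $c^2$ and the first three derivatives of $\Phi$ are bounded by
$N^{O(1)}$;
\item[(ii)] $\Delta\Phi=N^{-2}(\Phi-g)$, where $g(u)=c^2e^{-N^4\|u\|^2/2}$;
\item[(iii)] $\Phi(u)\ge N^{-4d}$ whenever $\|u\|\le N$.
\end{enumerate}
\end{lemma}

The second says where the algorithm stops.

\begin{lemma}\label{lem:descent}
Let $J\ge0$ be smooth, with its first three derivatives bounded by $B\ge1$
within distance $1$ of the set $\{J\le J(z_0)\}$. Let $0<\gamma\le1$,
$\alpha=1/(2B)$, $\eta=\alpha\gamma^2$ and $T\ge1+2J(z_0)/(\alpha^3\gamma^4)$.
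Then SecondGD started at $z_0$ returns a point $z$ with
\[
J(z)\le J(z_0),\qquad\|\nabla J(z)\|<\eta,\qquad\lmin(\nabla^2J(z))>-2\gamma .
\]
If $\|\nabla J(z_0)\|\ge\eta$, then also
$J(z)\le J(z_0)-\frac34\alpha\|\nabla J(z_0)\|^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $\{G\le G_0\}$ we have $\|\ba\|^2\le G_0\le k^2$. By \eqref{eq:split} and
Lemma~\ref{lem:act}(i), Lemma~\ref{lem:descent} therefore applies with
$B=N^{O(1)}$. Put $\delta=\alpha N^{-10d}$ and $\gamma=\delta/N^4$. Then we can
take $T=N^{O(d)}$, and the output satisfies $\lmin(\nabla^2G)>-2\gamma$.

At the initial point, $\frac12\,\partial G/\partial a_1=\sum_jb_j\Phi(w_j)$.
Given $b_2,\dots,b_k$, this is uniform on an interval of length
$2\Phi(w_1)\ge2N^{-4d}$, by Lemma~\ref{lem:act}(iii). So with probability at
least $1-N^{-d}$ we have $\|\nabla G(0,0)\|\ge2N^{-5d}\ge\eta$, and then the
output satisfies $G\le G_0-3\delta$.

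Suppose that this output has $\|\theta_i-w_j\|\ge\epsilon\ge1/N$ for all $i,j$.
Then
\[
2\sum_{i,j}|a_ib_j|\,g(\theta_i-w_j)\le N^{O(1)}e^{-N^2/2}\le\delta .
\]
The last step holds for $N\ge N_0$ because $1/\delta=N^{O(d)}$ and $d\le N$.
Lemmas~\ref{lem:earnshaw} and~\ref{lem:act}(ii) now give
$\lmin(\nabla^2G)\le-2\delta/(N^2kd)\le-2\gamma$, a contradiction.
\end{proof}

\subsection{Learning Node by Node}

To learn the whole target, \cite{PSZ} train one node at a time on the
unregularized loss. They initialize each node by trying $(\log d)^{O(d)}$
random points, so as to land within distance $d$ of a proton
\cite[Lemma E.4]{PSZ}. We use a smaller search, over a fixed coarse grid. For
$r>0$, let $P$ consist of the points of $(2r/\sqrt d)\mathbb Z^d$ of norm at
most $11r$. Every point of norm at most $10r$ is within $r$ of $P$. The grid
cubes centered on $P$ lie in the ball of radius $12r$, whose volume is at most
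$(12r)^d(2\pi e/d)^{d/2}$, so $|P|\le25^d$.

\begin{algorithm}[h]
\caption{Node-wise descent}
\label{alg:node}
\begin{algorithmic}
\For{$i=1,\dots,k$}
\State Let $J$ be $L$ as a function of $(a_i,\theta_i)$, with earlier nodes
frozen and later charges zero
\State Let $z_0$ minimize $J$ over $\R\times P$
\Comment{$J$ is quadratic in $a_i$}
\State $(a_i,\theta_i)\gets\text{SecondGD}(J,z_0,T,\alpha,\eta,\gamma)$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:node}
There is an absolute constant $d_0$ for which the following holds. Let
$d\ge d_0$, $N\ge\max(d,k)$ and $1/N\le r\le N$, and suppose that
\[
\|w_j\|\le10r,\qquad\|w_i-w_j\|\ge5r\ \ (i\ne j),\qquad1/N\le|b_j|\le1 .
\]
Put $\zeta=N^{-d}$ and $\sigma(x,\theta)=\cas(\omega x^T\theta)$, where
$\omega^2=2\ln(1/\zeta)/r^2$. With suitable parameters depending only on $N$
and $d$, Algorithm~\ref{alg:node} takes $N^{O(d)}$ iterations in total, and for
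some permutation $\pi$ its output satisfies
\begin{equation}\label{eq:match}
\|\theta_i-w_{\pi(i)}\|\le\zeta^2,\qquad|a_i+b_{\pi(i)}|\le\zeta^2
\end{equation}
for all $i$.
\end{theorem}

The proof is in Appendix~\ref{app:node}. To recover~\cite[Theorem 4.6]{PSZ},
let $w_j\sim\mathcal N(0,s^2I)$ with $s^2$ of order $d\log d$. (Their proof
also needs separated protons, so the variance must be bounded below. For us any
$s$ with $s,1/s\le\poly(d)$ will do.) Take $r=s\sqrt d/5$ and
$N=(d/\epsilon)^C$ for any sufficiently large constant $C$. A $\chi^2_d$
variable lies in $[d/2,4d]$ except with probability $e^{-\Omega(d)}$, so the
hypotheses fail with probability at most $k^2e^{-\Omega(d)}+k/N$. When they
hold, the output is within $\sqrt{2k}\,\zeta^2\le(d/\epsilon)^{-Cd}$ of the
point $(-b_{\pi(i)},w_{\pi(i)})_{i\le k}$, where $L=0$.

\appendix

\section{Computing the Potential}\label{app:act}

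We use the Gaussian integral
\begin{equation}\label{eq:gauss}
\E\big[e^{-t\|X\|^2}\cos(X^Ty)\big]=(1+2t)^{-d/2}e^{-\|y\|^2/(2+4t)}
\qquad(t\ge0).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:act}]
Apply \eqref{eq:cas}. The sine term is odd in $X$ and has mean zero, so
\[
\Phi(u)=c^2\,\E\,\frac{\cos(N^2X^Tu)}{1+N^6\|X\|^2},\qquad\Phi(0)=1 .
\]

(i) Jensen's inequality gives $1\le c^2\le1+N^6d$. Since $X$ has all moments,
we may differentiate under the expectation, and the $m$th derivative is at most
$c^2N^{2m}\E\|X\|^m$.

(ii) The operator $1-N^2\Delta$ multiplies $\cos(N^2X^Tu)$ by $1+N^6\|X\|^2$.
Hence $\Phi-N^2\Delta\Phi=c^2\,\E\cos(N^2X^Tu)=g(u)$, by \eqref{eq:gauss} with
$t=0$.

(iii) Write $1/(1+A)=\int_0^\infty e^{-s(1+A)}ds$ with $A=N^6\|X\|^2$. By
Fubini and \eqref{eq:gauss},
\[
\Phi(u)=c^2\int_0^\infty e^{-s}(1+2sN^6)^{-d/2}
\exp\Big(-\frac{N^4\|u\|^2}{2+4sN^6}\Big)\,ds .
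\]
For $\|u\|\le N$, the range $1\le s\le2$ alone contributes at least
$e^{-2}(5N^6)^{-d/2}e^{-1/4}$. This is at least $N^{-4d}$, since
$e^{9/4}\sqrt5<25\le N$.
\end{proof}

{\bf Remark.} The activations of~\cite{PSZ} have the shape
$(2\pi)^{d/4}e^{\|x\|^2/4}h(x-\theta)$ with $h$ radial. Our theorems also hold
with activations of that shape, since the loss depends only on $\Phi$. Indeed,
both of our potentials can be written as $\int q(\xi)\cos(\xi^Tu)\,d\xi$, where
$\sqrt q$ is a radial Schwartz function. If $h$ is the unitary Fourier
transform of $\sqrt q$, then Plancherel's theorem gives
$\int h(x-\theta)h(x-w)\,dx=\Phi(\theta-w)$, and the left side is the potential
of the activation built from $h$.

\section{The Descent Lemma}\label{app:descent}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
A step is accepted exactly when it lowers $J$ by more than
$\kappa=\min(\alpha\eta^2/2,\alpha^2\gamma^3/2)=\alpha^3\gamma^4/2$. So the
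iterates stay in $\{J\le J(z_0)\}$, and since $J\ge0$ the algorithm returns
within $T$ iterations. Every proposed step has length at most $\alpha B<1$, so
the derivative bounds hold along it. If $\|\nabla J(z)\|\ge\eta$, Taylor's
theorem gives
\[
J(z)-J(z')\ge\big(\alpha-\tfrac12B\alpha^2\big)\|\nabla J(z)\|^2
=\tfrac34\alpha\|\nabla J(z)\|^2>\kappa .
\]
If $\|\nabla J(z)\|<\eta$ and $\ell=-\lmin(\nabla^2J(z))\ge2\gamma$, then
$\eta\le\alpha\ell^2/4$, and Taylor's theorem gives
\[
J(z)-J(z')\ge-\eta\alpha\ell+\tfrac12\alpha^2\ell^3-\tfrac16B\alpha^3\ell^3
\ge\big(-\tfrac14+\tfrac12-\tfrac1{12}\big)\alpha^2\ell^3
\ge\tfrac43\alpha^2\gamma^3>\kappa .
\]
In both cases the step is accepted, so neither case holds at the output. The
last claim is the first display at $z=z_0$.
\end{proof}

\section{Convergence of Node-wise Descent}\label{app:node}

\begin{proof}[Proof of Theorem~\ref{thm:node}]
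By \eqref{eq:cas} and \eqref{eq:gauss},
\[
\Phi(u)=e^{-\omega^2\|u\|^2/2}=\zeta^{\|u\|^2/r^2},\qquad
\nabla\Phi(u)=-\omega^2\Phi(u)\,u .
\]
Write $x\lesssim y$ for $x\le N^{O(1)}y$. Then $\omega$, $1/\omega$ and the
first three derivatives of $\Phi$ are all $\lesssim1$. Since $\zeta=N^{-d}$ and
$d\ge d_0$, one factor of $\zeta$ absorbs any of the factors $N^{O(1)}$ below.

Assume inductively that the nodes $l<i$ satisfy \eqref{eq:match} with distinct
indices $\pi(l)$, and let $U\neq\emptyset$ be the set of remaining indices. At
stage $i$ the objective is
\[
J(a,\theta)=J_0+(a+F(\theta))^2-F(\theta)^2,\qquad
F(\theta)=\sum_jb_j\Phi(\theta-w_j)+\sum_{l<i}a_l\Phi(\theta-\theta_l),
\]
where $J_0\le9k^2$ and $|F|\le3k$. We have
$J(z_0)=J_0-\max_PF^2$, and $J\le J_0$ forces $|a|\le6k$. So
Lemma~\ref{lem:descent} applies with $B\lesssim1$ and $\gamma=\zeta^3$. After
$N^{O(d)}$ iterations it gives a point $(a,\theta)$ with
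\begin{equation}\label{eq:stop}
|F(\theta)|\ge\max_P|F|,\qquad|a+F(\theta)|\le\zeta^6,\qquad
|a|\,\|\nabla F(\theta)\|\le\zeta^6 .
\end{equation}

We first show that $\theta$ is near an unmatched proton. By \eqref{eq:match},
each earlier electron nearly cancels its proton, so for all $y$,
\begin{equation}\label{eq:cancel}
\Big|F(y)-\sum_{j\in U}b_j\Phi(y-w_j)\Big|\lesssim\zeta^2 .
\end{equation}
Some $p\in P$ is within $r$ of an unmatched proton, and hence at least $4r$
from all other protons. Therefore
\[
|F(\theta)|\ge|F(p)|\ge\zeta/N-k\zeta^{16}-N^{O(1)}\zeta^2\ge\zeta/(2N).
\]
If $\theta$ were at least $2r$ from every unmatched proton, \eqref{eq:cancel}
would give $|F(\theta)|\lesssim\zeta^2$. So $\|\theta-w_j\|<2r$ for some
$j\in U$, and we set $\pi(i)=j$.

Now write $F=b_j\Phi(\cdot-w_j)+R$. All other protons and all earlier electrons
are at distance between $2r$ and $23r$ from $\theta$, so
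$|R(\theta)|,\|\nabla R(\theta)\|\lesssim\zeta^4$. Together with
$|F(\theta)|\gtrsim\zeta$ and \eqref{eq:stop}, this gives
$|b_j|\Phi(\theta-w_j)\gtrsim\zeta$, then $|a|\gtrsim\zeta$, and then
$\|\nabla F(\theta)\|\lesssim\zeta^5$. Hence
\[
\zeta\,\|\theta-w_j\|\lesssim\omega^2|b_j|\Phi(\theta-w_j)\,\|\theta-w_j\|
=\|\nabla F(\theta)-\nabla R(\theta)\|\lesssim\zeta^4 .
\]
So $\|\theta-w_j\|\lesssim\zeta^3$, and
\[
|a+b_j|\le|a+F(\theta)|+|R(\theta)|+\big(1-\Phi(\theta-w_j)\big)
\lesssim\zeta^3 .
\]
Both quantities are thus at most $\zeta^2$. This is \eqref{eq:match} for node
$i$, with no loss in the constant, and the induction is complete. The $k$
descents and the $k$ grid searches take $N^{O(d)}$ steps in all.
\end{proof}

\end{document}
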